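\documentclass[a4paper,10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fo}[1]{f_{\mathrm{odd},#1}}
\newcommand{\fe}[1]{f_{\mathrm{even},#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Brouwer degree approach to travelling waves\\ in reaction-diffusion equations on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakker, van den Berg and Vandervorst constructed a Floer homology for the elliptic equation
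\[
\partial_t^2u-c\,\partial_tu+\Delta u+f(x,u)=0,\qquad t\in\R,\ x\in\Omega,
\]
where $c\neq0$ and $f$ grows like a power of $u$. They deduced that every hyperbolic stationary solution is an end state of a travelling wave, with at most one exception when $f$ is dissipative. We give a short proof of their forcing theorem. In a Galerkin approximation, the absence of a connecting orbit would allow us to separate the stable and unstable manifolds of a rest point by a dilation, although their intersection number is $\pm1$. The dilation also bounds the energy of the orbit independently of the dimension, so that we can pass to the limit. The proof applies to cross-sections $\Omega$ of any dimension, and to all powers below the Sobolev exponent of the cylinder.
\end{abstract}

\noindent{\footnotesize\textbf{2020 Mathematics Subject Classification.} Primary: 35C07, 35J61; Secondary: 35K57, 47H11, 58E05.}

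\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A travelling wave in a cylinder describes how one stationary pattern on the cross-section displaces another. Stationary patterns are much easier to find than waves, so one would like to know when the former force the latter to exist. A general result of this kind is theorem A of Bakker, van den Berg and Vandervorst \cite{BBV}, which they obtain from a Floer homology. In this paper we derive it from an elementary statement about ordinary differential equations.

We first state the result and compare the two proofs. We then illustrate the idea in the phase plane.

\subsection{Main results}

Let $\Omega\subset\R^d$ be a smooth bounded domain with Dirichlet or Neumann boundary conditions, or let $\Omega=\R^d/\Z^d$. A function $\phi(s,x_0,x)=u(x_0+cs,x)$ solves the reaction-diffusion equation
\[
\partial_s\phi=\partial_{x_0}^2\phi+\Delta\phi+f(x,\phi),\qquad (x_0,x)\in\R\times\Omega,
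\]
precisely when its profile $u$ solves
\begin{equation}\label{eq:TWE}\tag{TWE}
\partial_t^2u-c\,\partial_tu+\Delta u+f(x,u)=0,\qquad (t,x)\in\R\times\Omega.
\end{equation}
Here $\Delta$ acts on $x$, and the boundary conditions are always regarded as part of the equation. We consider the nonlinearities
\[
\fo{\pm}(x,u)=\pm a(x)|u|^{p-1}u+h(x,u),\qquad
\fe{\pm}(x,u)=\pm a(x)|u|^p+h(x,u).
\]
The functions $a$ and $h$ are $C^1$, with $0<\inf a\leq\sup a<\infty$. Both $h$ and $h_u$ are bounded on bounded sets, and $h(x,u)=o(|u|^p)$ as $|u|\to\infty$, uniformly in $x$. The power satisfies
\begin{equation}\label{eq:p}
p>1,\qquad (d-1)p<d+3.
\end{equation}
This includes the setting of \cite{BBV}, where $a$ and $h$ are $C^4$ (which we read as holding up to the boundary), and either $d=1$, or $d=2$ and $p\leq3$.

We use the terminology of \cite{BBV}. A bounded solution $z$ which does not depend on $t$ is \emph{stationary}, and it is \emph{hyperbolic} if $\Delta+f_u(x,z)$ has trivial kernel. For a bounded solution $u$, the sets $\alpha(u)$ and $\omega(u)$ consist of the $C^1_{\mathrm{loc}}$ accumulation points of $u(\cdot+\tau,\cdot)$ as $\tau\to-\infty$ and $\tau\to+\infty$, respectively. If these sets are disjoint and contain only stationary solutions, then $u$ is a \emph{travelling wave}. Two waves are \emph{distinct} if they are not translates of each other. In addition, we call $z$ an \emph{end state} if $\alpha(u)=\{z\}$ or $\omega(u)=\{z\}$ for some travelling wave $u$ of the given speed.

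\begin{introthm}[proved in section \ref{sec:applications}]\label{thm:A}
Fix a wave speed $c\neq0$ and an integer $k\geq1$.
\begin{itemize}
\item Let $f=\fo{-}$. Then all hyperbolic stationary solutions, except at most one, are end states. Given $2k$ distinct hyperbolic stationary solutions, there are at least $k$ distinct travelling waves of speed $c$.
\item Let $f=\fo{+}$, $f=\fe{-}$ or $f=\fe{+}$. Then all hyperbolic stationary solutions are end states. Given $2k-1$ distinct hyperbolic stationary solutions, there are at least $k$ distinct travelling waves of speed $c$.
\end{itemize}
In both cases there is a stationary solution, possibly non-hyperbolic, besides the $2k$, respectively $2k-1$, given ones.
\end{introthm}

Nothing is assumed about the remaining stationary solutions. They may be degenerate, and they may form an unbounded set.

\subsection{Comparison to earlier work}

For dissipative nonlinearities such as $\fo{-}$, connecting orbits were found by Gardner \cite{Gardner}, Mielke \cite{Mielke}, and Fiedler, Scheel and Vishik \cite{FSV}. The last of these papers is the closest to ours in method. It computes Conley indices of Galerkin approximations on the cross-section and passes to the limit, using compactness of the set of all bounded solutions; see also \cite{Scheel}. This compactness fails in general for $\fo{+}$.

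To our knowledge, the only earlier proof covering all four nonlinearities is that of \cite{BBV}. It replaces global compactness by compactness at bounded energy. To define a homology it then needs nonlocal perturbations, Carleman estimates, Fredholm theory, exponential dichotomies, transversality, glueing and continuation. For $\fo{+}$ it also uses a priori bounds for solutions of bounded Morse index.

We take the Galerkin approximation from \cite{FSV} and the estimate at bounded energy from \cite[section 3]{BBV}, and we prove the versions that we need. None of the other ingredients just listed is used. Their place is taken by lemmata \ref{lem:degree} and \ref{lem:dilation}, which produce a Galerkin orbit with an energy bound independent of the dimension. These two lemmata also have classical antecedents. The first expresses Conley's argument for connecting orbits \cite{Conley} in terms of degree, in the manner of linking theorems \cite{BR}. The second adapts the radial deformation of sublevel sets used by Wang \cite{Wang}, and rests on an inequality of Ambrosetti--Rabinowitz type \cite{AR}.

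The outside results we use are textbook ones: linear elliptic theory, the stable manifold theorem and the Brouwer degree. The last sentence of theorem \ref{thm:A} also uses finite dimensional Morse theory. We do not reconstruct the homology of \cite{BBV}, which carries further information once indices of stationary solutions are known, see \cite{BGLV}.

\subsection{A classical example}

When $\Omega$ is a point, \eqref{eq:TWE} becomes $u''-cu'=J'(u)$, with $J'=-f$. For $c>0$ the energy $\calE=J(u)-\frac12(u')^2$ decreases along orbits. Let $z$ be a nondegenerate local minimum of $J$, so that $(z,0)$ is a saddle, and suppose that $J(q)\leq J(z)$ for some $q\neq z$. On both branches of the stable manifold we have $J(u)\geq\calE>J(z)$. The branch on the side of $q$ can therefore cross neither $u=z$ nor $u=q$. It follows that this branch is a connecting orbit, and that its energy is at most the maximum of $J$ between $z$ and $q$.

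The energy bound is thus read off from the values of $J$ on a line segment. We shall obtain a bound of the same kind in every dimension and for every Morse index, using all the rays through a suitable point $q$.

\subsection{Outline of the paper}

In section \ref{sec:modified} we put the four nonlinearities in a common form. Section \ref{sec:compactness} reduces the existence of waves to that of Galerkin orbits with bounded energy. Section \ref{sec:degree} contains the degree argument, and section \ref{sec:dilations} constructs the dilations that it requires. Theorem \ref{thm:A} is deduced in section \ref{sec:applications}.

\section{The modified problem}\label{sec:modified}

Reversing $t$ if necessary, we assume $c>0$. The substitution $u\mapsto-u$ turns a nonlinearity of type $\fe{-}$ into one of type $\fe{+}$, so we need not consider the former.

Let $X=H^1_0(\Omega)$ for Dirichlet data and $X=H^1(\Omega)$ otherwise. We write $\|\cdot\|$ for the $H^1(\Omega)$ norm, $|\cdot|_r$ for the $L^r(\Omega)$ norm, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega)$. Put $Q_\tau=(\tau,\tau+1)\times\Omega$. By \eqref{eq:p}, the embedding $H^1(Q_\tau)\subset L^{p+1}(Q_\tau)$ is compact, and $X\subset L^r(\Omega)$ for some $r>p+1$.

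\subsection{Bounded solutions and the energy}

The two standard facts in this subsection use only that $f$ is $C^1$ and $|f(x,u)|\leq C(1+|u|^p)$. Weak solutions of \eqref{eq:TWE} are understood to lie in $H^1(Q_\tau)$ for all $\tau$, with $u(t)\in X$ for almost all $t$.

\begin{lemma}[Regularity]\label{lem:regularity}
If $u$ is a weak solution and $\sup_\tau\|u\|_{L^{p+1}(Q_\tau)}<\infty$, then $\sup_\tau\|u\|_{W^{2,r}(Q_\tau)}<\infty$ for all $r<\infty$. In particular $u$ is bounded, it is $C^2$ in the interior, and its translates are precompact in $C^1_{\mathrm{loc}}(\R\times\overline\Omega)$.
\end{lemma}

\begin{proof}
We use the local $L^r$ theory of linear elliptic equations \cite{ADN}. If $1<r<\infty$, and both $u$ and $(\partial_t^2-c\partial_t+\Delta)u$ lie in $L^r((\tau-1,\tau+2)\times\Omega)$, then $\|u\|_{W^{2,r}(Q_\tau)}$ is at most a constant times the sum of their norms.

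A uniform bound for $u$ in $L^r(Q_\tau)$, with $r\geq p+1$, thus gives one in $W^{2,r/p}(Q_\tau)$, and hence in $L^{\tilde r}(Q_\tau)$ whenever $\tilde r\in[1,\infty]$ and $1/\tilde r>p/r-2/(d+1)$. By \eqref{eq:p},
\[
\frac1r-\Big(\frac pr-\frac2{d+1}\Big)\geq\frac2{d+1}-\frac{p-1}{p+1}>0,
\]
so we reach $L^\infty$ in finitely many steps. One more step gives the $W^{2,r}$ bounds. The remaining assertions follow from the Sobolev embedding and interior Schauder regularity.
\end{proof}

With $F(x,u)=\int_0^uf(x,s)\dd s$, define $J\in C^1(X)$ and the energy $\calE$ by
\[
J(u)=\int_\Omega\tfrac12|\nabla u|^2-F(x,u)\dd x,\qquad \calE(u,v)=J(u)-\tfrac12|v|_2^2.
\]
We write $u'=\partial_tu$. A bounded solution lies in $H^2(Q_\tau)$, so we may multiply \eqref{eq:TWE} by $u'$ to obtain
\begin{equation}\label{eq:Lyapunov}
\frac{\mathrm d}{\mathrm dt}\calE(u,u')=-c\,|u'|_2^2.
\end{equation}

\begin{lemma}[Gradient-like behaviour]\label{lem:gradient}
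For a bounded solution $u$, the sets $\alpha(u)$ and $\omega(u)$ are nonempty and consist of stationary solutions. If $u$ is not stationary, it is a travelling wave.
\end{lemma}

\begin{proof}
By lemma \ref{lem:regularity} the limit sets are nonempty and the energy is bounded. By \eqref{eq:Lyapunov} the energy has limits $e_\pm$ as $t\to\pm\infty$, and $c\int_\R|u'|_2^2\dd t=e_--e_+<\infty$. Hence the elements of the limit sets do not depend on $t$. We have $J=e_-$ on $\alpha(u)$ and $J=e_+$ on $\omega(u)$, and $e_->e_+$ unless $u$ is stationary.
\end{proof}

\subsection{Modifying the nonlinearity}

We split $u\in\R$ as $u=u^\sharp+u^\flat$, where
\[
u^\sharp=\begin{cases}0&\text{if } f=\fo{-},\\ \max\{u,0\}&\text{if } f=\fe{+},\\ u&\text{if } f=\fo{+}.\end{cases}
\]
We call the first case \emph{dissipative} and the other two \emph{superlinear}. In each case there is $M>0$ such that $uf(x,u)<0$ whenever $|u^\flat|\geq M$. Choose a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,M]$ and $\chi=0$ on $[M+1,\infty)$, and set
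\[
\widetilde f(x,u)=\chi(|u^\flat|)f(x,u)-\big(1-\chi(|u^\flat|)\big)u.
\]
Then also $u\widetilde f(x,u)<0$ whenever $|u^\flat|\geq M$.

\begin{lemma}\label{lem:modify}
The nonlinearities $f$ and $\widetilde f$ have the same bounded solutions and the same hyperbolic stationary solutions.
\end{lemma}

\begin{proof}
The two functions and their $u$-derivatives agree where $|u^\flat|\leq M$. It suffices to show that this inequality holds for every bounded solution $u$ of either equation. If it fails, there is a sign $\sigma=\pm1$ with $\sigma^\sharp=0$ and $\sup\sigma u>M$. Replacing $u$ by a limit of its translates, we may assume that the supremum is attained. Near a maximum point we have $(\partial_t^2-c\partial_t+\Delta)(\sigma u)>0$. This rules out an interior maximum, and by Hopf's lemma it rules out a boundary maximum for Neumann data. For Dirichlet data $u$ vanishes on the boundary.
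\end{proof}

From now on $f$ denotes $\widetilde f$, and $J$ and $\calE$ are defined accordingly. Thus
\begin{equation}\label{eq:form}
f(x,u)=a(x)|u^\sharp|^{p-1}u^\sharp-u+\widetilde h(x,u),\qquad
|\widetilde h(x,u)|\leq\epsilon|u^\sharp|^p+C_\epsilon\quad\text{for every }\epsilon>0.
\end{equation}

\subsection{The basic inequalities}

Fix $\mu$ with $2<\mu<p+1$, and put $N(u)=\|u\|^2+|u^\sharp|_{p+1}^{p+1}$.

\begin{lemma}\label{lem:AR}
There is $C>0$ such that
\begin{equation}\label{eq:lower}
J(u)\geq\tfrac14\|u\|^2-C|u^\sharp|_{p+1}^{p+1}-C\qquad\text{for all }u\in X.
\end{equation}
For each $q\in X$ there are $\delta,C_q>0$ such that
\begin{equation}\label{eq:AR}
\mu J(u)-J'(u)(u-q)\geq\delta N(u)-C_q\qquad\text{for all }u\in X.
\end{equation}
\end{lemma}

\begin{proof}
Write $o(N)$ for a term whose absolute value is at most $\epsilon N(u)+C_\epsilon$ for every $\epsilon>0$, and let $I(u)=\int_\Omega a|u^\sharp|^{p+1}\dd x$. By \eqref{eq:form},
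\[
J(u)=\tfrac12\|u\|^2-\tfrac1{p+1}I(u)+o(N),\qquad J'(u)u=\|u\|^2-I(u)+o(N).
\]
The first identity gives \eqref{eq:lower}. Moreover $|J'(u)q|\leq C\|q\|\,(1+\|u\|+|u^\sharp|_{p+1}^p)=o(N)$. The left hand side of \eqref{eq:AR} therefore equals
\[
\big(\tfrac\mu2-1\big)\|u\|^2+\big(1-\tfrac\mu{p+1}\big)I(u)+o(N),
\]
and both coefficients are positive.
\end{proof}

\section{Galerkin approximation and compactness}\label{sec:compactness}

Let $Y\subset X\cap L^\infty(\Omega)$ be a finite dimensional subspace, equipped with the $L^2$ inner product. The restriction $J_Y$ of $J$ to $Y$ is $C^2$. A \emph{$Y$-orbit} is a solution $u:\R\to Y$ of
\begin{equation}\label{eq:ODE}
u''-cu'=\nabla J_Y(u).
\end{equation}
Identity \eqref{eq:Lyapunov} holds for solutions of \eqref{eq:ODE}, so $\calE$ strictly decreases along the nonconstant ones. A \emph{Galerkin sequence} is an increasing sequence $(Y_n)$ of such subspaces whose union is dense in $X$. We can choose $Y_1$ to contain any prescribed finite subset of $X\cap L^\infty(\Omega)$.

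\subsection{Compactness at bounded energy}

\begin{lemma}\label{lem:compact}
Let $(Y_n)$ be a Galerkin sequence, and let $u_n$ be $Y_n$-orbits along which $|\calE|\leq K$, with $K$ independent of $n$. Then $\sup_{n,\tau}\|u_n\|_{H^1(Q_\tau)}<\infty$. A subsequence converges in $L^{p+1}(Q_\tau)$, for every $\tau$, to a bounded solution of \eqref{eq:TWE}.
\end{lemma}

\begin{proof}
Write $u=u_n$; all constants will be independent of $n$ and $\tau$. By \eqref{eq:Lyapunov} we have $\int_\R|u'|_2^2\dd t\leq2K/c$. Let $\zeta$ be a translate of a fixed function in $C_c^\infty(\R,[0,1])$, with $\zeta=1$ on $[\tau,\tau+1]$. Since $J(u)=\calE+\frac12|u'|_2^2$, we have $\int\zeta^2J(u)\dd t\leq C$. Now use \eqref{eq:AR} with $q=0$, substitute \eqref{eq:ODE}, and integrate by parts:
\begin{align*}
\delta\int\zeta^2\|u\|^2\dd t
&\leq C-\int\zeta^2\langle u''-cu',u\rangle\dd t\\
&=C+\int\zeta^2|u'|_2^2\dd t+\int(2\zeta'+c\zeta)\langle u',\zeta u\rangle\dd t\\
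&\leq C'+C'\Big(\int\zeta^2\|u\|^2\dd t\Big)^{1/2}.
\end{align*}
This proves the $H^1$ bound.

A diagonal subsequence converges to some $u_\infty$, weakly in each $H^1(Q_\tau)$ and strongly in each $L^{p+1}(Q_\tau)$. Then $f(x,u_n)\to f(x,u_\infty)$ in $L^{(p+1)/p}(Q_\tau)$. Test \eqref{eq:ODE} with $\psi(t)y(x)$, where $\psi\in C_c^\infty(\R)$ and $y\in\bigcup_nY_n$, and pass to the limit. By density $u_\infty$ is a weak solution of \eqref{eq:TWE}, and by lemma \ref{lem:regularity} it is bounded.
\end{proof}

\subsection{Hyperbolicity}

Let $z$ be a hyperbolic stationary solution. Denote by $X_z^-$ the span of the eigenfunctions of $-\Delta-f_u(x,z)$ with negative eigenvalues. It is a finite dimensional space of bounded functions. We call a closed subspace of $X$ \emph{adapted to $z$} if it contains $z$ and $X_z^-$.

\begin{lemma}\label{lem:isolated}
There is $\epsilon>0$ such that, for every subspace $Y$ adapted to $z$ (including $Y=X$), the only critical point $y$ of $J|_Y$ with $|y-z|_{p+1}\leq\epsilon$ is $z$. If in addition $Y\subset L^\infty(\Omega)$ is finite dimensional, then $z$ is a nondegenerate critical point of $J_Y$.
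\end{lemma}

\begin{proof}
Let $\beta(v,w)=\int_\Omega\nabla v\cdot\nabla w-f_u(x,z)vw\dd x$. For $w\in Y$ put $\overline w=w-2Pw\in Y$, where $P$ is the $L^2$ projection onto $X_z^-$. Then $\|\overline w\|\leq C\|w\|$. Let $w_j$ be the coefficients of $w$ in an orthonormal eigenbasis of $-\Delta-f_u(x,z)$. None of the eigenvalues $\lambda_j$ vanishes, so
\[
\beta(w,\overline w)=\sum_j|\lambda_j|w_j^2\geq\delta\|w\|^2,
\]
with $\delta>0$ independent of $Y$. Hence $\beta$ is nondegenerate on $Y$, which is the second assertion.

Write $f(x,z+w)-f(x,z)-f_u(x,z)w=g(x,w)w$, where $g$ is continuous, $g(x,0)=0$, and $|g(x,w)|\leq C(1+|w|^{p-1})$. If $z+w$ is a critical point of $J|_Y$, then $(J'(z+w)-J'(z))\overline w=0$. The H\"older and Sobolev inequalities give
\[
\delta\|w\|^2\leq\beta(w,\overline w)=\int_\Omega g(x,w)w\overline w\dd x\leq C\,|g(\cdot,w)|_{\frac{p+1}{p-1}}\|w\|^2.
\]
By continuity of Nemytskii operators, $|g(\cdot,w)|_{(p+1)/(p-1)}\to0$ as $|w|_{p+1}\to0$. Thus $w=0$ when $|w|_{p+1}$ is below a threshold independent of $Y$.
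\end{proof}

\subsection{Limits of connecting orbits}

We say that a $Y$-orbit is \emph{attached to $z$} if it is nonconstant and $(u,u')\to(z,0)$ as $t\to+\infty$ or as $t\to-\infty$.

\begin{lemma}\label{lem:limit}
Let $z$ be a hyperbolic stationary solution and $(Y_n)$ a Galerkin sequence adapted to $z$. Suppose that for every $n$ there is a $Y_n$-orbit $u_n$ attached to $z$ along which $|\calE|\leq K$, with $K$ independent of $n$. Then $z$ is an end state.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that all $u_n$ converge to $z$ at the same end. We treat $t\to+\infty$; the other case is symmetric. Let $\epsilon$ be as in lemma \ref{lem:isolated}, and consider the continuous functions
\[
\rho_n(\tau)=\|u_n-z\|_{L^{p+1}(Q_\tau)}.
\]

Fix $n$. The $H^1$ bound of lemma \ref{lem:compact} shows that $u_n$ is bounded in $Y_n$, and then so is $u_n'$, because $\calE$ is bounded. Since $\calE$ is a strict Lyapunov function, $(u_n,u_n')$ accumulates as $t\to-\infty$ at a rest point $(y,0)$ with $J(y)\neq J(z)$. By lemma \ref{lem:isolated} we have $|y-z|_{p+1}>\epsilon$, so $\rho_n$ exceeds $\epsilon$ somewhere. On the other hand $\rho_n(\tau)\to0$ as $\tau\to+\infty$. After translating $u_n$ we therefore have
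\[
\rho_n(0)=\epsilon,\qquad\rho_n(\tau)\leq\epsilon\quad\text{for }\tau\geq0.
\]

The bounded solution $u$ provided by lemma \ref{lem:compact} inherits both properties. By lemma \ref{lem:gradient}, every $y\in\omega(u)$ is stationary, and it satisfies $|y-z|_{p+1}\leq\epsilon$. Lemma \ref{lem:isolated} with $Y=X$ gives $\omega(u)=\{z\}$. Since $\|u-z\|_{L^{p+1}(Q_0)}=\epsilon$, the solution $u$ is not stationary, and so it is a travelling wave.
\end{proof}

\section{Connecting orbits in finite dimensions}\label{sec:degree}

Given a centre $q$, we denote the dilations about $q$ by
\[
\eta_s(u)=q+s(u-q),\qquad s\geq0.
\]
They preserve every subspace which contains $q$, and $\eta_1$ is the identity.

\begin{lemma}\label{lem:degree}
Let $Y\subset X\cap L^\infty(\Omega)$ be finite dimensional, let $z$ be a nondegenerate critical point of $J_Y$, and put $e=J(z)$. Suppose there are $q\in Y$, $S\geq0$ and $K>|e|$ such that, for all $u\in Y$ and all $s$ in the closed interval between $1$ and $S$,
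\begin{itemize}
\item[\rm(d1)] if $J(u)\leq e$, then $J(\eta_s(u))\leq K$;
\item[\rm(d2)] if $J(u)\leq-K$, then $J(\eta_s(u))<e$;
\item[\rm(d3)] if $J(u)\leq e$, then $J(\eta_S(u))\leq e$ and $\eta_S(u)\neq z$.
\end{itemize}
Then there is a $Y$-orbit attached to $z$ along which $|\calE|\leq K$.
\end{lemma}

\begin{proof}
Suppose that there is no such orbit. We first construct large discs in the stable and unstable manifolds of $Z=(z,0)$, and then compute their intersection number in two ways.

\medskip\noindent\textbf{Step 1.}
Equation \eqref{eq:ODE} corresponds to the $C^1$ vector field $V(u,v)=(v,cv+\nabla J_Y(u))$ on $Y\times Y$. If $\lambda$ is an eigenvalue of $\mathrm dV(Z)$, then $\lambda^2-c\lambda$ is an eigenvalue of the Hessian of $J_Y$ at $z$, hence real and nonzero. As $c\neq0$, this excludes $\lambda\in i\R$. By the stable manifold theorem \cite{Hartman}, the local stable and unstable manifolds of $Z$ are $C^1$, have complementary dimensions, and meet transversally at $Z$. Choose closed discs $D^s$ and $D^u$ around $Z$ in these manifolds. (A disc of dimension zero is a point with empty boundary.)

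A maximal solution with bounded energy exists for all time. Indeed, \eqref{eq:Lyapunov} bounds $\int|v|_2^2\dd t$, so $u$ is bounded on bounded time intervals, and then so is $|v|_2^2=2(J(u)-\calE)$. By our supposition, every orbit through $\partial D^s$ must therefore enter $\{\calE>K\}$ in backward time, and every orbit through $\partial D^u$ must enter $\{\calE<-K\}$ in forward time.

Let $\Phi^t$ be the flow of $V/(1+|V|^2)^{1/2}$, which is complete and has the same oriented orbits as $V$. Put $A=\Phi^{-T}(D^s)$ and $B=\Phi^T(D^u)$. Since the boundaries of the discs are compact and $\calE$ decreases along orbits, for large $T$ we have
\begin{equation}\label{eq:discs}
\begin{aligned}
\calE&>e\ \text{ on }A\setminus\{Z\},&\qquad\calE&>K\ \text{ on }\partial A,\\
\calE&<e\ \text{ on }B\setminus\{Z\},&\qquad\calE&<-K\ \text{ on }\partial B.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 2.}
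Write $U_1=(u_1,v_1)\in A$ and $U_2=(u_2,v_2)\in B$. We identify $A\times B$ with a product of two Euclidean balls, of total dimension $2\dim Y$, and consider the maps
\[
G_\theta:A\times B\to Y\times Y,\qquad G_\theta(U_1,U_2)=(u_1-u_2,\ \theta v_1-v_2),\qquad0\leq\theta\leq1.
\]
At a zero of $G_\theta$ we have
\[
e\geq\calE(U_2)=\calE(u_1,\theta v_1)\geq\calE(U_1)\geq e,
\]
so $U_1=U_2=Z$ by \eqref{eq:discs}. For $G_1=U_1-U_2$ this zero is nondegenerate, by transversality. Hence $G_1$, and therefore $G_0$, has Brouwer degree $\pm1$ at $0$.

\medskip\noindent\textbf{Step 3.}
For $s$ between $1$ and $S$ put
\[
H_s(U_1,U_2)=(u_1-\eta_s(u_2),\ -v_2),
\]
so that $H_1=G_0$. At a zero of $H_s$ we have
\[
J(u_2)=\calE(U_2)\leq e,\qquad J(\eta_s(u_2))=J(u_1)\geq\calE(U_1)\geq e.
\]
If $U_1\in\partial A$, then $J(\eta_s(u_2))>K$, contradicting (d1). If $U_2\in\partial B$, then $J(u_2)<-K$, contradicting (d2). Thus no zero lies on the boundary of $A\times B$, and $H_S$ has degree $\pm1$.

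In particular $H_S$ has a zero. There (d3) gives $J(u_1)\leq e$, so $\calE(U_1)=e$ and $U_1=Z$. But then $\eta_S(u_2)=z$, contradicting (d3).
\end{proof}

\section{Dilations}\label{sec:dilations}

We now estimate $J$ along dilations. The estimates hold on all of $X$, which is why the constant $K$ will not depend on the Galerkin space.

\begin{lemma}\label{lem:dilation}
Let $\ell>0$.
\begin{itemize}
\item[\rm(1)] In the dissipative case, for every $q\in X$ there is $K>\ell$ such that $J>-K$ on $X$, and $J(\eta_s(u))\leq K$ whenever $J(u)\leq\ell$ and $0\leq s\leq1$.
\item[\rm(2)] In the superlinear cases there are $q\in C_c^\infty(\Omega)$, $K>\ell$ and $S>1$ such that, for all $u\in X$ and $s\geq1$,
\begin{align*}
J(u)\leq\ell\quad&\Longrightarrow\quad J(\eta_s(u))\leq K\ \text{ and }\ J(\eta_S(u))<-\ell,\\
J(u)\leq-K\quad&\Longrightarrow\quad J(\eta_s(u))<-\ell.
\end{align*}
\end{itemize}
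\end{lemma}

\begin{proof}
In the dissipative case $u^\sharp=0$, so by \eqref{eq:lower} the functional $J$ is bounded below and $\{J\leq\ell\}$ is bounded in $X$. Since $J$ is bounded on bounded sets, (1) follows. We prove (2) in two steps.

\medskip\noindent\textbf{Step 1.}
We find a centre $q$ such that
\begin{equation}\label{eq:centre}
|(u-q)^\sharp|_{p+1}\geq1\qquad\text{whenever }J(u)\leq\ell.
\end{equation}
By \eqref{eq:lower} there is $R$ such that $J(u)\leq\ell$ and $|u^\sharp|_{p+1}\leq3$ together imply $\|u\|\leq R$. Recall that $X\subset L^r(\Omega)$ for some $r>p+1$. By H\"older's inequality we can choose a ball $\Sigma\subset\Omega$ so small that $\|u\|\leq R$ implies $\|u\|_{L^{p+1}(\Sigma)}\leq1$. Take any $q\in C_c^\infty(\Sigma)$ with $q\leq0$ and $|q|_{p+1}=2$.

In both superlinear cases we have the pointwise inequalities
\[
|u^\sharp|\leq|(u-q)^\sharp|+|q|,\qquad |q|=(u-q)-u\leq|(u-q)^\sharp|+|u|.
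\]
Suppose that $J(u)\leq\ell$ and $|(u-q)^\sharp|_{p+1}<1$. The first inequality gives $|u^\sharp|_{p+1}\leq3$, so $\|u\|\leq R$. Taking $L^{p+1}(\Sigma)$ norms in the second then gives $2<1+1$. This proves \eqref{eq:centre}.

\medskip\noindent\textbf{Step 2.}
Let $J(u)\leq\ell$, and put $w=\eta_s(u)$ and $j(s)=J(w)$. By \eqref{eq:centre},
\[
s\leq|(w-q)^\sharp|_{p+1}\leq|w^\sharp|_{p+1}+2.
\]
Hence \eqref{eq:AR} gives constants $C_1,\delta_1>0$, independent of $u$ and $s$, such that
\[
sj'(s)=J'(w)(w-q)\leq\mu j(s)+C_1-\delta_1s^{p+1}.
\]
Equivalently, $(s^{-\mu}j)'\leq C_1s^{-\mu-1}-\delta_1s^{p-\mu}$. Integrating from $1$ to $s$ yields
\begin{equation}\label{eq:ray}
J(\eta_s(u))\leq\big(J(u)+C_2\big)s^\mu-\delta_2s^{p+1}\qquad\text{for }s\geq1,
\end{equation}
where $\delta_2=\delta_1/(p+1-\mu)$ and $C_2=C_1/\mu+\delta_2$.

Since $\mu<p+1$, the function $\gamma(s)=(\ell+C_2)s^\mu-\delta_2s^{p+1}$ tends to $-\infty$. Choose $S>1$ with $\gamma(S)<-\ell$, and put $K=\max\{\ell+C_2,\ \sup_{s\geq1}\gamma(s)\}$. Both implications now follow from \eqref{eq:ray}.
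\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Existence of travelling waves}

\begin{theorem}\label{thm:waves}
Let $z$ be a hyperbolic stationary solution. In the dissipative case, assume that there is a stationary solution $q\neq z$ with $J(q)\leq J(z)$. Then $z$ is an end state.
\end{theorem}

\begin{proof}
Fix $\ell>|J(z)|$. In the superlinear cases take $q$, $K$ and $S$ from lemma \ref{lem:dilation}(2). In the dissipative case take the given $q$, the constant $K$ from lemma \ref{lem:dilation}(1), and $S=0$; then (d2) is vacuous and $\eta_S\equiv q$. In all cases (d1)--(d3) hold for every $u\in X$.

Choose a Galerkin sequence $(Y_n)$ adapted to $z$ with $q\in Y_1$. By lemmata \ref{lem:isolated} and \ref{lem:degree}, for every $n$ there is a $Y_n$-orbit attached to $z$ along which $|\calE|\leq K$. Lemma \ref{lem:limit} completes the proof.
\end{proof}

\subsection{The additional stationary solution}

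We recall two facts from Morse theory, see \cite[chapter I]{Chang} or \cite[chapter 8]{MW}. Let $\psi$ be a $C^2$ function on a Euclidean space which satisfies the Palais--Smale condition, and let $b_1<b_2$ be regular values. If $\psi^{-1}([b_1,b_2])$ contains no critical point, then $\{\psi\leq b_1\}$ is a deformation retract of $\{\psi\leq b_2\}$. If it contains exactly $m$ critical points, all nondegenerate, then $m$ has the same parity as the total dimension of $\mathrm H_*(\{\psi\leq b_2\},\{\psi\leq b_1\};\Z_2)$.

\begin{theorem}\label{thm:parity}
Suppose that there are exactly $m$ stationary solutions $z_1,\dots,z_m$, where $1\leq m<\infty$, and that all are hyperbolic. Then $m$ is odd in the dissipative case and even in the superlinear cases.
\end{theorem}

\begin{proof}
Fix $\ell>\max_i|J(z_i)|$. In the dissipative case require also that $J>-\ell$ on $X$, and put $q=z_1$ and $S=0$. Take the remaining data from lemma \ref{lem:dilation}. Choose a Galerkin sequence $(Y_n)$ adapted to every $z_i$, with $q\in Y_1$. By \eqref{eq:AR} the Palais--Smale sequences of $J_{Y_n}$ are bounded, so $J_{Y_n}$ satisfies the Palais--Smale condition.

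For large $n$, the only critical points of $J_{Y_n}$ with $|J|\leq K$ are the nondegenerate points $z_1,\dots,z_m$. Otherwise we could apply lemma \ref{lem:compact} to a sequence of other critical points, regarded as constant orbits. A subsequence would converge in $L^{p+1}(\Omega)$ to some $z_i$, contradicting lemma \ref{lem:isolated}.

Fix such an $n$ and write $J^b=\{u\in Y_n:J(u)\leq b\}$. There are no critical values in $[-K,-\ell]\cup[\ell,K]$, so the inclusion
\[
\iota:(J^\ell,J^{-K})\to(J^K,J^{-\ell})
\]
induces an isomorphism in homology. Moreover $m\equiv\dim\mathrm H_*(J^\ell,J^{-K};\Z_2)\pmod 2$. By lemma \ref{lem:dilation}, the dilations form a homotopy of maps of pairs from $\iota=\eta_1$ to $\eta_S$.

In the superlinear cases $\eta_S$ maps $J^\ell$ into $J^{-\ell}$. Hence $\iota_*=0$, the homology vanishes, and $m$ is even. In the dissipative case $J^{-K}$ and $J^{-\ell}$ are empty and $\eta_S$ is constant. Hence the nonempty set $J^\ell$ has the homology of a point, and $m$ is odd.
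\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
By lemma \ref{lem:modify} we may work with the modified nonlinearity. In the superlinear cases, theorem \ref{thm:waves} shows that every hyperbolic stationary solution is an end state. In the dissipative case it shows that an exception must have a strictly smaller value of $J$ than every other stationary solution, so there is at most one exception.

In all cases at least $2k-1$ of the given solutions are therefore end states. A travelling wave accounts for at most two end states, and its translates account for the same ones. Hence there are at least $k$ distinct travelling waves.

Finally, if the $2k$, respectively $2k-1$, given solutions were the only stationary solutions, their number would contradict theorem \ref{thm:parity}.
\end{proof}

\end{document}
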